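\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Weyl}{\mathbf{A}_n}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Hopf actions on Weyl algebras: a short proof]
{A short proof that Weyl algebras have no finite quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuadra, Etingof and Walton proved that, over an algebraically closed field of
characteristic zero, a finite dimensional Hopf algebra can act on a Weyl algebra
only through a group algebra. We give a short proof of this theorem that avoids
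reduction modulo prime powers. The action satisfies one multilinear identity
modulo large primes, hence in characteristic zero, and on a central simple
algebra this identity amounts to cocommutativity. The same argument covers
differential operators on smooth affine varieties.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the field $k$ is algebraically closed and has characteristic zero.
Etingof and Walton \cite{EW1} showed that a semisimple Hopf algebra acts on a
commutative domain over $k$ only through a group algebra. They deduced the same
for finite dimensional Hopf actions on the Weyl algebra $\Weyl(k)$ that respect
the standard filtration.

With Cuadra, they then treated all semisimple Hopf actions on $\Weyl(k)$, by
reduction modulo primes \cite{CEW1}. The general case followed in \cite{CEW2}, by
reduction modulo prime powers. That method was extended to other quantizations in
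\cite{EW2}, and it is the only earlier approach to the general case that we know.

Our aim is to give a simpler proof of the general result.

\begin{theorem}[{\cite[Theorem 1.1]{CEW2}}]\label{main}
Let a finite dimensional Hopf algebra $H$ over $k$ act on $\Weyl(k)$. Then the
action factors through a Hopf algebra surjection $H\to kG$, for some finite
group $G$.
\end{theorem}

The proof rests on the identity
\begin{equation}\label{id}\tag{$\ast$}
\sum (h_{(1)}\cdot a)\,c\,(h_{(2)}\cdot b)
=\sum (h_{(2)}\cdot a)\,c\,(h_{(1)}\cdot b),
\end{equation}
where $h\in H$ and $a,b,c$ are arbitrary elements of the algebra being acted on.
Modulo a large prime the Weyl algebra has a large center, and this forces
\eqref{id}. The identity therefore holds over $k$. There the center is trivial,
and \eqref{id} says that $\Delta(h)$ and $\Delta^{\rm op}(h)$ act in the same way
on $a\otimes b$.

In \cite{CEW2}, by contrast, it is the reduction of $H$ itself that is shown to
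be cocommutative. This is hard, because the large center admits noncocommutative
symmetries which have to be excluded. Lifting \eqref{id} instead has the
following effects:
\begin{enumerate}
\item Only reductions to fields occur. We need no Witt vectors, no lifting of
invariants, no spectral sequence, and no description of the center modulo $p^m$.
\item The study of Hopf actions on fields through coideal subalgebras and
Pl\"ucker coordinates \cite[Section 3]{CEW2} is not needed, and neither is
\cite{EW1}.
\item We do not reduce fractions modulo $p$, and we do not have to show that
inner faithfulness survives reduction.
\end{enumerate}

The second theorem of \cite{CEW2} comes out of the same argument.

\begin{theorem}[{\cite[Theorem 1.2]{CEW2}}]\label{diffop}
The conclusion of Theorem \ref{main} holds with $\Weyl(k)$ replaced by the
algebra $D(X)$ of differential operators on any smooth irreducible affine
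$k$-variety $X$.
\end{theorem}

Several ingredients are due to others. The reduction modulo $p$, and the fact
that the resulting division algebra is generated by its center and the
invariants, come from \cite{CEW1}; see also \cite{LP}. That fact relies on
results of Skryabin and Van Oystaeyen \cite{SVO} and of Bergen, Cohen and
Fischman \cite{BCF}. We prove all of these in the form that we need, and no
result of \cite{CEW1} or \cite{CEW2} is assumed. Deducing cocommutativity from an
injective map defined on a tensor square is an idea used for vertex algebras by
Dong and Wang \cite[Section 5]{DW} and by Dong, Ren and Yang \cite{DRY}. What is
new here, to our knowledge, is the use of \eqref{id} as the statement that passes
from characteristic $p$ to characteristic zero.

Section \ref{prelim} contains two known lemmas on division algebras and a
criterion for an action to come from a group. Section \ref{charp} establishes
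\eqref{id} in positive characteristic. Both theorems are deduced in
Section~\ref{proofs}.

\section{Preliminary results}\label{prelim}

We use the following notation.
\smallskip

\noindent $\bullet$ $H$ is a Hopf algebra of finite dimension $d$ over a field
$F$, with coproduct $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$
and antipode $S$. Unadorned tensor products are over $F$.
\smallskip

\noindent $\bullet$ An \emph{action} of $H$ on an $F$-algebra $B$ is a left
module algebra structure. Equivalently, it is a coassociative and counital
algebra map $\rho:B\to B\otimes H^*$. We write
$\rho(b)=\sum b_{(0)}\otimes b_{(1)}$, so that
$h\cdot b=\sum b_{(1)}(h)\,b_{(0)}$.
\smallskip

\noindent $\bullet$ $B^H$ is the subalgebra of invariants, that is, of all $u$
with $\rho(u)=u\otimes 1$. For such $u$ we have $h\cdot(bu)=(h\cdot b)u$ and
$h\cdot(ub)=u(h\cdot b)$.
\smallskip

\noindent $\bullet$ $[D:E]$ is the dimension of a division ring $D$ as a left
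vector space over a division subring $E$.

\subsection{Actions on division algebras}

The first lemma is a special case of \cite[Theorem 2.2]{SVO}.

\begin{lemma}\label{extend}
Let $B$ be a domain over $F$. Suppose that inverting the nonzero central elements
of $B$ gives a division algebra $D$ of finite dimension over its center $Z$. Then
every action of $H$ on $B$ extends to $D$.
\end{lemma}

\begin{proof}
The linear map $\theta(b\otimes f)=\rho(b)(1\otimes f)$ is a bijection of
$B\otimes H^*$, with inverse $b\otimes f\mapsto\sum b_{(0)}\otimes S(b_{(1)})f$.
Let $0\neq s\in B$. Since $\theta((s\otimes1)\xi)=\rho(s)\theta(\xi)$ and $B$ is
a domain, left multiplication by $\rho(s)$ is injective on $B\otimes H^*$.
Clearing central denominators shows that it is injective on $D\otimes H^*$. This
is a finite dimensional $Z$-algebra, so $\rho(s)$ is invertible in it. Hence
$\rho$ extends to an algebra map $D\to D\otimes H^*$. The coassociativity and
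counit axioms are equalities between algebra maps. They hold on $B$, and so they
hold on $D$.
\end{proof}

The second lemma is contained in \cite[Corollary 2.3]{BCF}. We prove it by
Artin's argument from Galois theory.

\begin{lemma}\label{artin}
If $H$ acts on a division algebra $D$, then $D^H$ is a division subalgebra and
$[D:D^H]\le d$.
\end{lemma}

\begin{proof}
The first claim holds because $\rho$ is an algebra map. For the second, take
$a_0,\dots,a_d\in D$ and consider the system
\[
\sum_{i=0}^d c_i\,(g\cdot a_i)=0\qquad (g\in H)
\]
in unknowns $c_i\in D$. It amounts to $d$ equations in $d+1$ unknowns, so the
solutions form a nonzero left $D$-subspace of $D^{d+1}$. This subspace is
$H$-stable, because
\[
\sum_i (h\cdot c_i)(g\cdot a_i)
=\sum h_{(1)}\cdot\Big(\sum_i c_i\,\big((S(h_{(2)})g)\cdot a_i\big)\Big).
\]
Choose a nonzero solution with as few nonzero entries as possible, and scale it
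so that one entry equals $1$. Then $(h\cdot c_i-\varepsilon(h)c_i)_i$ is a
solution with fewer nonzero entries, so it vanishes. Thus all $c_i$ lie in $D^H$.
Taking $g=1$ shows that $a_0,\dots,a_d$ are left linearly dependent over $D^H$.
\end{proof}

\subsection{A criterion for group actions}

In this subsection $F=k$. We recall three textbook facts.
\begin{enumerate}
\item[(a)] If $A$ is a simple algebra with center $k$, of any dimension, then
$A\otimes A^{\rm op}$ is simple \cite[Theorem 4.1.1]{He}.
\item[(b)] A subbialgebra of a finite dimensional Hopf algebra is a Hopf
subalgebra \cite[Proposition 7.6.1]{Ra}.
\item[(c)] A finite dimensional cocommutative Hopf algebra over $k$ is a group
algebra \cite[Corollary 5.6.4 and Theorem 5.6.5]{Mo}.
\end{enumerate}

\begin{lemma}\label{criterion}
Let $A$ be a simple algebra with center $k$. An action of $H$ on $A$ that
satisfies \eqref{id} factors through a Hopf algebra surjection $H\to kG$, for
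some finite group $G$.
\end{lemma}

\begin{proof}
By (a), the algebra map $A\otimes A^{\rm op}\to{\rm End}_k(A)$ that sends
$a\otimes b$ to $c\mapsto acb$ is injective. So \eqref{id} gives
\[
\sum (h_{(1)}\cdot a)\otimes(h_{(2)}\cdot b)
=\sum (h_{(2)}\cdot a)\otimes(h_{(1)}\cdot b).
\]
Let $V\subset H^*$ be the span of the matrix coefficients
$h\mapsto\lambda(h\cdot a)$, where $a\in A$ and $\lambda\in A^*$. Applying
$\lambda\otimes\mu$, for $\lambda,\mu\in A^*$, to the equality above shows that
the elements of $V$ commute with one another. Also, $V=I^\perp$, where
$I\subset H$ is the annihilator of $A$. As $I$ is an ideal, $V$ is a
subcoalgebra.

The subalgebra $K$ generated by $V$ is therefore a commutative subbialgebra of
$H^*$, and by (b) it is a Hopf subalgebra. The dual surjection $H\to K^*$ has
kernel $K^\perp\subset I$, so the action factors through $K^*$. By (c), $K^*$ is
a group algebra.
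\end{proof}

\section{Hopf actions on domains of $p$-power degree}\label{charp}

In this section we work in the following setting.

\begin{hypothesis}\label{hyp}
The field $F$ has characteristic $p>0$, and $B$ is a domain over $F$ \emph{of
$p$-power degree}. By this we mean that inverting the nonzero central elements of
$B$ gives a division algebra $D$ whose dimension over its center $Z$ is a power
of $p$.
\end{hypothesis}

\begin{example}\label{free}
Suppose that a domain $B$ is free of rank $p^r$ over a central subring $C$. Then
$B\otimes_C{\rm Frac}(C)$ is a domain of dimension $p^r$ over a field, hence a
division algebra. It equals $D$, and $[D:Z]$ divides $p^r$. So $B$ has $p$-power
degree. This applies to $\Weyl(F)$, with its usual generators $x_i,y_i$: it is a
domain, free of rank $p^{2n}$ over the central subring
$F[x_1^p,\dots,x_n^p,y_1^p,\dots,y_n^p]$.
\end{example}

\begin{theorem}\label{identity}
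Under Hypothesis \ref{hyp}, if $\dim H<p$, then every action of $H$ on $B$
satisfies \eqref{id}.
\end{theorem}

By Lemma \ref{extend}, we may extend the action to $D$. We first recall
\cite[Proposition 3.3(i)]{CEW1} together with its proof.

\begin{lemma}\label{center}
If $\dim H<p$, then $D=ZD^H$ and $H\cdot Z\subset Z$.
\end{lemma}

\begin{proof}
The $Z$-span $E=ZD^H$ of $D^H$ is a finite dimensional $Z$-algebra without zero
divisors, so it is a division algebra. The number $[D:E]$ divides $[D:Z]$, so it
is a power of $p$. By Lemma \ref{artin}, $[D:E]\le[D:D^H]<p$. Hence $D=E$.

For $z\in Z$ and $u\in D^H$ we have
$(h\cdot z)u=h\cdot(zu)=h\cdot(uz)=u(h\cdot z)$. So $h\cdot z$ commutes with
$ZD^H=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
We prove \eqref{id} for all $a,b,c\in D$. Both sides are additive in $a$ and in
$b$. By Lemma \ref{center}, we may thus assume that $a=zu$ and $b=z'v$, with
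$z,z'\in Z$ and $u,v\in D^H$. Since $H\cdot Z$ is central,
\begin{align*}
\sum (h_{(1)}\cdot a)\,c\,(h_{(2)}\cdot b)
 &=\sum (h_{(1)}\cdot z)(h_{(2)}\cdot z')\,ucv=\big(h\cdot(zz')\big)\,ucv,\\
\sum (h_{(2)}\cdot a)\,c\,(h_{(1)}\cdot b)
 &=\sum (h_{(1)}\cdot z')(h_{(2)}\cdot z)\,ucv=\big(h\cdot(z'z)\big)\,ucv.
\end{align*}
These agree because $zz'=z'z$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{diffop}}\label{proofs}

From now on $H$ is a Hopf algebra over $k$, of finite dimension $d$. We first
lift \eqref{id} to characteristic zero. Each theorem then follows from
Lemma~\ref{criterion}, once we have a suitable integral form of the algebra.

\subsection{Lifting the identity}

We use the Nullstellensatz over $\mathbb{Z}$: if $R$ is a finitely generated
subring of $k$, then $R/\mm$ is finite for each maximal ideal $\mm$, and the
maximal ideals of $R$ intersect in zero \cite[Theorem 4.19]{Ei}.

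\begin{proposition}\label{lift}
Let $R_0\subset k$ be a finitely generated subring, and let $A_0$ be a finitely
generated $R_0$-algebra that is projective as an $R_0$-module. Suppose that
$A_0\otimes_{R_0}\Fp$ is a domain of $p$-power degree for every prime $p$ and
every homomorphism $R_0\to\Fp$. Then every action of $H$ on
$A=A_0\otimes_{R_0}k$ satisfies \eqref{id}.
\end{proposition}

\begin{proof}
Fix a basis $e_1,\dots,e_d$ of $H$ and generators $g_1,\dots,g_r$ of $A_0$.
Choose a finitely generated subring $R\subset k$ that contains $R_0$, $1/d!$ and
the structure constants of the Hopf algebra $H$, and such that the subring
$A_R=A_0\otimes_{R_0}R$ of $A$ contains all $e_i\cdot g_j$. Then
$H_R=\bigoplus_i Re_i$ is a Hopf algebra over $R$. It preserves $A_R$, by
induction on the length of a monomial in the $g_j$.

Since \eqref{id} is $k$-multilinear, we may take $h\in H_R$ and $a,b,c\in A_R$.
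Let $\delta\in A_R$ be the difference of the two sides. Let $\mm$ be a maximal
ideal of $R$, and embed the finite field $R/\mm$ in $\Fp$. We have $p>d$, because
$d!$ is a unit in $R$. So Theorem \ref{identity} applies to the action of
$H_R\otimes_R\Fp$ on $A_R\otimes_R\Fp$, and gives $\delta\in\mm A_R$.

Thus every $R$-linear map $A_R\to R$ sends $\delta$ into $\bigcap_\mm\mm=0$. As
$A_R$ is projective over $R$, it follows that $\delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Example \ref{free}, Proposition \ref{lift} applies with $R_0=\mathbb{Z}$ and
$A_0=\Weyl(\mathbb{Z})$. So the action satisfies \eqref{id}. The algebra
$\Weyl(k)$ is simple with center $k$, and Lemma \ref{criterion} completes the
proof. \qed

\subsection{Proof of Theorem \ref{diffop}}

The algebra $D(X)$ is simple \cite[Theorem 15.3.8]{MR}. Its center is $k$, since
an operator commuting with all functions is a function, and a function killed by
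all vector fields is constant. It remains to find $A_0$ as in Proposition
\ref{lift}. The construction is standard; compare \cite[Sections 1 and 2]{BMR}.

Let $\OO$ be a smooth commutative algebra over a ring $R$. Then
$T={\rm Der}_R(\OO)$ is a finitely generated projective $\OO$-module. Let
$U(\OO/R)$ be the $R$-algebra generated by the algebra $\OO$ and the left
$\OO$-module $T$, subject to
\[
\xi f-f\xi=\xi(f),\qquad \xi\eta-\eta\xi=[\xi,\eta]
\qquad(f\in\OO,\ \xi,\eta\in T).
\]
Its formation commutes with base change in $R$, because that of $T$ does.
Rinehart's PBW theorem \cite[Theorem 3.1]{Ri} states that
${\rm gr}\,U(\OO/R)={\rm Sym}_\OO T$ for the order filtration. In particular,
$U(\OO/R)$ is finitely generated as an $R$-algebra and projective as a left
$\OO$-module. Moreover, $U(\OO(X)/k)=D(X)$ \cite[Chapter 15]{MR}.

By spreading out \cite[8.8.2, 9.7.7, 17.7.8]{EGA} and generic freeness
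\cite[Theorem 14.4]{Ei}, we can write $\OO(X)=\OO_0\otimes_{R_0}k$. Here
$R_0\subset k$ is a finitely generated subring, and $\OO_0$ is a smooth
$R_0$-algebra, free as an $R_0$-module, with geometrically integral fibers. Put
$A_0=U(\OO_0/R_0)$. This algebra is finitely generated and projective over $R_0$,
and $A_0\otimes_{R_0}k=D(X)$.

Fix a homomorphism $R_0\to F=\Fp$. Put $\OO=\OO_0\otimes_{R_0}F$ and
$B=A_0\otimes_{R_0}F=U(\OO/F)$. Then $B$ is a domain, since ${\rm gr}\,B$ is one.
The $p$-th powers of nonzero elements of $\OO$ are central in $B$. Inverting them
gives a domain $B'$ that contains $L={\rm Frac}(\OO)$.

Let $x_1,\dots,x_n$ be a separating transcendence basis of $L$ over $F$, and put
$y_i=\partial/\partial x_i\in B'$. The $y_i$ commute, and by the PBW theorem the
monomials in them form a left $L$-basis of $B'$. The map
${\rm ad}(y_i^p)=({\rm ad}\,y_i)^p$ restricts to an $F$-derivation of $L$ that
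kills every $x_j$ and hence vanishes. So $y_i^p$ is central. Since
$[L:L^p]=p^n$, the domain $B'$ is free of rank $p^{2n}$ over the central subring
$L^p[y_1^p,\dots,y_n^p]$. By Example \ref{free}, $B'$ has $p$-power degree. So
does $B$, because $B'$ is a central localization of $B$. Now apply Proposition
\ref{lift} and Lemma~\ref{criterion}. \qed

\begin{remark}
Proposition \ref{lift} also applies to $\Weyl(k[z_1,\dots,z_s])$, so \eqref{id}
holds for that algebra too. Theorem \ref{main} fails for it when $s>0$, as noted
in \cite[Section 1]{CEW2}. The only step of our proof that breaks down is the
injectivity of $A\otimes A^{\rm op}\to{\rm End}_k(A)$ in Lemma~\ref{criterion}.
\end{remark}

\begin{thebibliography}{CEW2}

\bibitem[BCF]{BCF} J. Bergen, M. Cohen and D. Fischman, \emph{Irreducible actions
and faithful actions of Hopf algebras}, Israel J. Math. 72 (1990), 5--18.

\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin,
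\emph{Localization of modules for a semisimple Lie algebra in prime
characteristic}, Ann. of Math. 167 (2008), 945--991.

\bibitem[CEW1]{CEW1} J. Cuadra, P. Etingof and C. Walton, \emph{Semisimple Hopf
actions on Weyl algebras}, Adv. Math. 282 (2015), 47--55; arXiv:1409.1644.

\bibitem[CEW2]{CEW2} J. Cuadra, P. Etingof and C. Walton, \emph{Finite
dimensional Hopf actions on Weyl algebras}, Adv. Math. 302 (2016), 25--39;
arXiv:1509.01165.

\bibitem[DRY]{DRY} C. Dong, L. Ren and C. Yang, \emph{Hopf actions on vertex
algebras}, arXiv:2310.08506.

\bibitem[DW]{DW} C. Dong and H. Wang, \emph{Hopf actions on vertex operator
algebras}, arXiv:1803.01253.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

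\bibitem[EW1]{EW1} P. Etingof and C. Walton, \emph{Semisimple Hopf actions on
commutative domains}, Adv. Math. 251 (2014), 47--61; arXiv:1301.4161.

\bibitem[EW2]{EW2} P. Etingof and C. Walton, \emph{Finite dimensional Hopf
actions on algebraic quantizations}, Algebra Number Theory 10 (2016),
2287--2310; arXiv:1605.00560.

\bibitem[He]{He} I. N. Herstein, \emph{Noncommutative rings}, Carus Math.
Monographs 15, Math. Assoc. America, 1968.

\bibitem[LP]{LP} C. Lomp and D. Pansera, \emph{A note on a paper by Cuadra,
Etingof and Walton}, arXiv:1506.07766.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative
Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings},
CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem[Ra]{Ra} D. E. Radford, \emph{Hopf algebras}, World Scientific, 2012.

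\bibitem[Ri]{Ri} G. S. Rinehart, \emph{Differential forms on general commutative
algebras}, Trans. Amer. Math. Soc. 108 (1963), 195--222.

\bibitem[SVO]{SVO} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for
$H$-module algebras}, J. Algebra 305 (2006), 292--320.

\end{thebibliography}

\end{document}
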